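\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Simultaneous large values from a mean square estimate]{Simultaneous large values of Dirichlet $L$-functions\\ from a mean square estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\frac12<\s<1$. Inoue and Li proved that the logarithms of distinct primitive Dirichlet $L$-functions are \emph{simultaneously} of size $\gg(\log T)^{1-\s}/\log\log T$, in arbitrary prescribed directions, at some point $\s+it$ with $t\in[T,2T]$. We give a short proof, with an explicit constant, based on the mean value theorem for Dirichlet polynomials. It uses neither zero-density estimates nor large deviations. We also give a short proof, with a smaller error term, of the joint distribution theorem from which the result was first derived.
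\end{abstract}

\maketitle

\section{\textbf{Introduction and statements of results}}

How large an $L$-function can be on a vertical line in the critical strip is a classical question. Fix $\frac12<\s<1$. Montgomery \cite{M77} showed that $\log|\zeta(\s+it)|$ reaches the order $(\log t)^{1-\s}/(\log\log t)^{\s}$, and he predicted that this is the true maximal order. For $L$-functions whose coefficients need not be positive, Aistleitner--Pa\'nkowski \cite{AP} obtained the order $(\log t)^{1-\s}/\log\log t$. Mahatab--Pa\'nkowski--Vatwani \cite{MPV} found values of this size for several $L$-functions at nearby heights. Inoue--Li \cite[Theorem 1]{IL} then showed that for Dirichlet $L$-functions a single height suffices. Our main purpose is to give a simple proof of their theorem, in the following more precise form.

\begin{theorem}\label{Large}
Let $\frac12<\s<1$ and $\bm\theta=(\theta_1,\dots,\theta_r)\in\RR^r$, and let $\bm\chi=(\chi_1,\dots,\chi_r)$ consist of distinct primitive Dirichlet characters. For every large $T$ there is a $t\in[T,2T]$ such that, for all $1\le j\le r$,
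\[
e^{-i\theta_j}\log L(\s+it,\chi_j)=(c_0+o(1))\frac{(\log T)^{1-\s}}{\log\log T},
\qquad c_0=\frac{(\s-\frac12)^{1-\s}}{2r(1-\s)}.
\]
In particular, for $T\ge T_0(\s,\bm\chi)$,
\[
\max_{t\in[T,2T]}\min_{1\le j\le r}\Re e^{-i\theta_j}\log L(\s+it,\chi_j)\ge\frac{c_0}{2}\,\frac{(\log T)^{1-\s}}{\log\log T}.
\]
\end{theorem}

\begin{remark}
The proof in \cite{IL} passes through a zero-density estimate, high moments, a moment generating function, an $r$-dimensional saddle point argument, and the positivity of certain arithmetic factors. The closest work to ours is that of Sourmelidis \cite[Theorem 1.2]{Sou}. He treats the directions $\theta_j\in\pi\ZZ$, for a wider class of $L$-functions, by applying the resonance method on zero-free strips supplied by a zero-density estimate. Our proof of Theorem \ref{Large} covers all directions and needs only the three textbook facts recalled in Section \ref{Prelim}.
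\end{remark}

Inoue and Li deduced their theorem from an estimate for the joint tail
\[
\Psi(T,\bm V)=\frac1T\meas\big\{t\in[T,2T]:\Re e^{-i\theta_j}\log L(\s+it,\chi_j)>V_j\text{ for }j=1,\dots,r\big\},
\]
which extends the results of Hattori--Matsumoto \cite{HM} and Lamzouri \cite{La} for $\zeta(s)$. We do not need this estimate for Theorem \ref{Large}, but it too has a short proof. To state it, let $d$ be the least common multiple of the moduli of the $\chi_j$. For $\bm\alpha\in(\RR_{>0})^r$ put $a_j=e^{-i\theta_j}\chi_j$, $f=\sum_j\alpha_ja_j$, and
\[
\xi=\frac1{\phi(d)}\sum_{\ell}|f(\ell)|^{\frac1\s},\qquad
\Xi_j=\frac1{\phi(d)}\sum_{\ell}|f(\ell)|^{\frac1\s-2}\Re\big(\ol{a_j(\ell)}f(\ell)\big),
\]
where $\ell$ runs over the classes in $(\ZZ/d\ZZ)^\times$ with $f(\ell)\ne0$. Thus $\xi=\sum_j\alpha_j\Xi_j$. With $I_0(v)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{v\cos\tau}d\tau$, we also put
\[
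G(\s)=\int_0^\infty\frac{\log I_0(v)}{v^{1+1/\s}}\,dv,\qquad
A(\s)=\Big(\frac{\s^{2\s}}{(1-\s)^{2\s-1}G(\s)^\s}\Big)^{\frac1{1-\s}}.
\]

\begin{theorem}\label{Tail}
Let $\frac12<\s<1$ and $\bm\theta\in\RR^r$, and let $\chi_1,\dots,\chi_r$ be induced by distinct primitive characters. Let $\bm\alpha\in(\RR_{>0})^r$ be such that every $\Xi_j$ is positive. There is a constant $c_1=c_1(\s,\bm\alpha)>0$ such that, for large $T$ and $V$ with $V\le c_1(\log T)^{1-\s}/\log\log T$ and for $\bm V=(\Xi_1V,\dots,\Xi_rV)$,
\[
\Psi(T,\bm V)=\exp\Big(-\xi A(\s)V^{\frac1{1-\s}}(\log V)^{\frac\s{1-\s}}\Big(1+O_{\s,\bm\chi,\bm\theta,\bm\alpha}\Big(\frac{\log\log V}{\log V}\Big)\Big)\Big).
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 4]{IL}, where the relative error is $(\log\log V/\log V)^{1-\s}$. Here we do use a classical zero-density estimate. The saddle point argument is replaced by a variance bound.
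\end{remark}

Theorem \ref{Large} follows from the next proposition. It says that we may, in effect, assign to the numbers $p^{-it}$ arbitrary values in the disc of radius $\frac12$ for the small primes, and ignore all other primes.

\begin{proposition}\label{Prescribe}
Let $\frac12<\s<1$, let $\chi_1,\dots,\chi_r$ be any Dirichlet characters, let $T\ge T_0(\s,\bm\chi)$, and put $x=(\s-\frac12)\log T$. For any complex numbers $b(p)$ with $|b(p)|\le\frac12$, there is a $t\in[T,2T]$ such that
\[
\log L(\s+it,\chi_j)=\sum_{p\le x}\frac{\chi_j(p)b(p)}{p^\s}+O_{\s,r}(1)\qquad(1\le j\le r).
\]
\end{proposition}

Let us explain the idea. We weight $t$ by a Riesz product over the primes $p\le x$. Under this weight the $p^{-it}$ behave like independent variables with means $b(p)$, so the sums over small primes have bounded variance. Once the Euler factors at these primes are removed, $L(s,\chi_j)$ involves only integers coprime to all those occurring in the weight. The weight therefore does not enlarge its mean square distance from $1$, which is $o(1)$. This holds along a whole horizontal half-line, so the same estimate excludes zeros and identifies the branch of the logarithm.

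The ingredients have a long history. Product weights were used by Bohr--Jessen \cite{BJ} to prove Kronecker's theorem, and ours is a resonator in the sense of Voronin \cite{Vo}, Soundararajan \cite{So} and Hilberdink \cite{Hi}. Resonators built from the sum of the coefficients of several $L$-functions were used by Heap--Li \cite{HL}. Removing finitely many Euler factors and taking an unweighted mean square is the method of Bohr's denseness theorems; see \cite[Chapter XI]{Ti}. Our point is that Bohr's step can be carried out under the resonator. For Theorem \ref{Tail} we use the random model of \cite{La,IL}, Cram\'er's change of measure, and truncated exponentials as in Radziwi{\l}{\l}--Soundararajan \cite{RS}.

Sections \ref{Prelim} and \ref{SecLarge} contain the complete proof of Theorem \ref{Large}. Sections \ref{SecPoly} and \ref{SecTail} are needed only for Theorem \ref{Tail}.

\section{\textbf{Preliminaries}}\label{Prelim}

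As usual, $\log L(\s+it,\chi)$ is defined by continuous variation along the half-line $u+it$, $u\ge\s$, starting from the value $0$ at $u=+\infty$. We disregard the finitely many $t\in[T,2T]$ for which this half-line contains a zero.

Let $\XX(p)$, for $p$ prime, be independent random variables, each uniform on the unit circle. We extend $\XX$ to a completely multiplicative function, so that the $\XX(n)$ are orthonormal. If $Z$ is a polynomial in the $\XX(p)$ and their conjugates, then $Z(t)$ denotes its value at $\XX(p)=p^{-it}$.

We use the prime number theorem for a fixed progression \cite[Chapter 20]{Da}: if $(\ell,d)=1$ and $y\ge2$, then
\begin{equation}\label{PNT}
\pi(y;d,\ell)=\frac{y}{\phi(d)\log y}\Big(1+O_d\Big(\frac1{\log y}\Big)\Big).
\end{equation}
We also use the mean value theorem for Dirichlet polynomials, and the simplest approximation to an $L$-function.

\begin{lemma}\label{MV}
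For any finitely supported complex sequence $(c_n)$ and any $T>0$,
\[
\frac1T\int_T^{2T}\Big|\sum_nc_nn^{-it}\Big|^2dt=\sum_n|c_n|^2\Big(1+O\Big(\frac nT\Big)\Big),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
See Montgomery--Vaughan \cite[Corollary 3]{MV}.
\end{proof}

\begin{lemma}\label{Approx}
Let $\psi$ be any Dirichlet character modulo $Q$, and let $T\ge2\pi$. For $s=u+it$ with $u\ge\frac12$ and $t\in[T,2T]$,
\[
L(s,\psi)=\sum_{n\le QT}\frac{\psi(n)}{n^s}+O\big((Q/T)^{1/2}\big),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
For $u\ge2$ this is trivial. For $\frac12\le u\le2$, $0<a\le1$ and $2\pi\le|t|\le\pi y$, the Hurwitz zeta-function satisfies
\[
\zeta(s,a)=\sum_{0\le n\le y}(n+a)^{-s}+\frac{y^{1-s}}{s-1}+O(y^{-u})
\]
with an absolute constant \cite[Chapter III, \S2]{KV}. Take $y=T$, so that the last two terms are $O(T^{-u})$, and substitute in $L(s,\psi)=Q^{-s}\sum_{k=1}^Q\psi(k)\zeta(s,k/Q)$. This gives the claim with the sum running up to $Q(\lfloor T\rfloor+1)$. There are at most $Q$ extra terms, each of modulus at most $(QT)^{-1/2}$.
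\end{proof}

\section{\textbf{Simultaneous large values in the strip $\frac12<\s<1$}}\label{SecLarge}

\begin{proof}[Proof of Proposition \ref{Prescribe}]
Put $P=\prod_{p\le x}p$. By the prime number theorem, $P=T^{\s-1/2+o(1)}$. Since $|b(p)|\le\frac12$, we can write $b(p)=e^{i\tau_p}\sin\omega_p\cos\omega_p$ with $\tau_p,\omega_p$ real. Define
\[
R=\prod_{p\le x}\big(\cos\omega_p+e^{-i\tau_p}\XX(p)\sin\omega_p\big)=\sum_{k\mid P}w(k)\XX(k).
\]
Then
\[
\sum_{k\mid P}|w(k)|^2=1,\qquad |R|^2=\prod_{p\le x}\big(1+\ol{b(p)}\XX(p)+b(p)\ol{\XX(p)}\big).
\]
By Lemma \ref{MV}, $\int_T^{2T}|R(t)|^2dt\sim T$. Let $\mu$ be the probability measure on $[T,2T]$ proportional to $|R(t)|^2dt$.

We first treat the small primes. Let
\[
S_j=\sum_{p\le x}\frac{\chi_j(p)(\XX(p)-b(p))}{p^\s}.
\]
With respect to the probability density $|R|^2$, the $\XX(p)$ with $p\le x$ are independent, with mean $b(p)$ and variance at most $1$. Hence $\EE|RS_j|^2\le\sum_pp^{-2\s}$. This expectation is the sum of the squared moduli of the coefficients of the Dirichlet polynomial $R(t)S_j(t)$, whose length is at most $xP\le T$. So Lemma \ref{MV} gives
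\begin{equation}\label{small}
\int|S_j(t)|^2\,d\mu(t)\ll_\s1.
\end{equation}

Next we treat the remaining primes. Let $q_j$ be the modulus of $\chi_j$, and let $\psi_j$ be the character modulo $q_jP$ induced by $\chi_j$. It vanishes on $1<n\le x$. By Lemma \ref{Approx}, uniformly for $s=u+it$ with $u\ge\s$ and $t\in[T,2T]$,
\begin{equation}\label{sifted}
L(s,\chi_j)\prod_{p\le x}\Big(1-\frac{\chi_j(p)}{p^s}\Big)=L(s,\psi_j)=1+D_j(s)+o(1),
\end{equation}
where $D_j(s)=\sum_{x<n\le q_jPT}\psi_j(n)n^{-s}$. Since $D_j(u+it)\to0$ as $u\to\infty$, integrating the $u$-derivative of $|D_j|^2$ gives
\[
\sup_{u\ge\s}|D_j(u+it)|^2\le H_j(t):=\int_\s^\infty\big(|D_j(u+it)|^2+|D_j'(u+it)|^2\big)\,du.
\]
The products $kn$ with $k\mid P$ and $(n,P)=1$ are all distinct. Applying Lemma \ref{MV} to $R(t)D_j(u+it)$ and to $R(t)D_j'(u+it)$, we therefore obtain
\begin{equation}\label{large}
\begin{aligned}
\int H_j(t)\,d\mu(t)
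&\ll\sum_{k\mid P}|w(k)|^2\sum_{x<n\le q_jPT}\Big(1+\frac{kn}T\Big)\int_\s^\infty\frac{1+\log^2n}{n^{2u}}\,du\\
&\ll\sum_{x<n\le q_jPT}\Big(1+\frac{Pn}T\Big)\frac{\log n}{n^{2\s}}\\
&\ll_{\s,q_j}x^{1-2\s}\log x+P^{3-2\s}T^{1-2\s}\log T=o(1),
\end{aligned}
\end{equation}
because $P^{3-2\s}T^{1-2\s}=T^{-2(\s-1/2)^2+o(1)}$.

By \eqref{small}, \eqref{large} and Markov's inequality, there is a $t\in[T,2T]$ with $\sum_j|S_j(t)|^2\ll_{\s,r}1$ and $\sum_jH_j(t)\le\frac19$. For this $t$, \eqref{sifted} shows that $|L(u+it,\psi_j)-1|\le\frac12$ for all $u\ge\s$ and all $j$. Thus the half-line contains no zero, and $\log L(\s+it,\psi_j)$ is the principal value, of modulus at most $\log2$. Restoring the Euler factors, we find that
\[
\log L(\s+it,\chi_j)=\sum_{p\le x}\frac{\chi_j(p)}{p^{\s+it}}+O_\s(1)=\sum_{p\le x}\frac{\chi_j(p)b(p)}{p^\s}+S_j(t)+O_\s(1).
\]
Since $S_j(t)\ll_{\s,r}1$, the proposition follows.
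\end{proof}

\begin{proof}[Proof of Theorem \ref{Large}]
Apply Proposition \ref{Prescribe} with $b(p)=\frac1{2r}\sum_{k=1}^re^{i\theta_k}\ol{\chi_k(p)}$. The character $\chi_j\ol{\chi_k}$ is principal exactly when $j=k$. Hence \eqref{PNT} and partial summation give
\[
\sum_{p\le x}\frac{\chi_j(p)b(p)}{p^\s}=\Big(\frac{e^{i\theta_j}}{2r}+o(1)\Big)\frac{x^{1-\s}}{(1-\s)\log x},
\]
uniformly in $\bm\theta$. It remains to insert $x=(\s-\frac12)\log T$.
\end{proof}

\section{\textbf{Joint tails of Dirichlet polynomials}}\label{SecPoly}

We now work under the assumptions of Theorem \ref{Tail}. Implied constants may depend on $\s,\bm\chi,\bm\theta,\bm\alpha$ unless indicated otherwise. Put $\eta=\frac13(\s-\frac12)$ and $X=(\log T)^{2/\eta}$, so that $X\ge(\log T)^{12}$. Let $K$ be the largest even integer not exceeding $\log T/(4\log X)$. Define
\[
Y_j=\Re\sum_{p\le X}\frac{a_j(p)\XX(p)}{p^\s},\qquad Y=\sum_{j=1}^r\alpha_jY_j,\qquad M(\kappa)=\EE[e^{\kappa Y}],
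\]
and
\[
m_j(\kappa)=\frac{\EE[Y_je^{\kappa Y}]}{M(\kappa)},\qquad m(\kappa)=\sum_{j=1}^r\alpha_jm_j(\kappa),\qquad J(\kappa)=\kappa m(\kappa)-\log M(\kappa).
\]
The function $\log M$ is even and convex, vanishes at $0$, and has derivative $m$. So for $\kappa\ge0$ we have
\begin{equation}\label{convex}
M(\kappa)\ge1,\qquad0\le\kappa m(\kappa)\le\log M(2\kappa).
\end{equation}

\begin{proposition}\label{Poly}
Let $C=\sqrt{2r\zeta(2\s)}$. If $T$ is large, $1\le\kappa\le\log T$ and $\log M(2\kappa)\le K/2$, then
\begin{gather}
\frac1T\meas\{t\in[T,2T]:Y(t)\ge m(\kappa)\}\le4e^{-J(\kappa)},\label{upper}\\
\frac1T\meas\{t\in[T,2T]:|Y_j(t)-m_j(\kappa)|\le C\text{ for all }j\}\ge e^{-J(\kappa)-O(\kappa)}.\label{lower}
\end{gather}
\end{proposition}

\begin{proof}
Let $E_K(v)=\sum_{k=0}^Kv^k/k!$. Since $K$ is even, Taylor's theorem gives $E_K(v)\ge e^v$ for $v\le0$, so $E_K$ is positive on $\RR$. Termwise comparison gives
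\begin{equation}\label{trunc}
|e^v-E_K(v)|\le2^{-K}e^{2|v|}.
\end{equation}
Let $F$ be either $1$ or $1-C^{-2}\sum_j(Y_j-m_j)^2$. We claim that
\begin{equation}\label{transfer}
\frac1T\int_T^{2T}F(t)E_K(\kappa Y(t))\,dt=\EE[Fe^{\kappa Y}]+o(1).
\end{equation}

The sum of the moduli of the coefficients is at most $2X^{1/2}$ for $Y_j$, hence at most $X$ for $\kappa Y$, and $O(X)$ for $F$. So it is $O(X^{K+1})$ for $FE_K(\kappa Y)$. Each monomial of this polynomial has the form $\XX(k)\ol{\XX(n)}$ with $k,n\le X^{K+2}$, and its expectation differs from the mean of $(n/k)^{it}$ over $[T,2T]$ by $O(X^{K+2}/T)$. Hence the left side of \eqref{transfer} is $\EE[FE_K(\kappa Y)]+O(X^{2K+3}/T)$, and this error is $O(X^3T^{-1/2})$. By \eqref{trunc} and the symmetry of $Y$, replacing $E_K(\kappa Y)$ by $e^{\kappa Y}$ changes the expectation by
\[
\ll X2^{-K}M(2\kappa)\le X(\sqrt e/2)^K=o(1).
\]
This proves \eqref{transfer}.

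Take $F=1$. Where $Y(t)\ge m$, \eqref{convex} and \eqref{trunc} give $E_K(\kappa Y(t))\ge E_K(\kappa m)\ge\frac12e^{\kappa m}$. The right side of \eqref{transfer} is at most $2M(\kappa)$, and \eqref{upper} follows.

Now take the other $F$. The $\XX(p)$ remain independent with respect to the density $e^{\kappa Y}/M(\kappa)$, under which $Y_j$ has mean $m_j$ and variance at most $\zeta(2\s)$. So the right side of \eqref{transfer} is at least $\frac12M(\kappa)+o(1)\ge\frac13M(\kappa)$. The integrand on the left is negative outside the set in \eqref{lower}, and on that set it is at most $e^{\kappa|Y(t)|}\le e^{\kappa m+O(\kappa)}$. This gives \eqref{lower}.
\end{proof}

Next we evaluate $M$ and $m_j$.

\begin{lemma}\label{Cumulant}
For large $\kappa\le2\log T$ we have
\begin{align*}
\log M(\kappa)&=\xi G(\s)\frac{\kappa^{1/\s}}{\log\kappa}\Big(1+O\Big(\frac1{\log\kappa}\Big)\Big),\\
m_j(\kappa)&=\frac{\Xi_jG(\s)}\s\,\frac{\kappa^{1/\s-1}}{\log\kappa}\Big(1+O\Big(\frac1{\log\kappa}\Big)\Big).
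\end{align*}
\end{lemma}

\begin{proof}
Let $h=\log I_0$. By independence, and then by differentiation with respect to $\alpha_j$,
\begin{equation}\label{exact}
\begin{aligned}
\log M(\kappa)&=\sum_{p\le X}h\Big(\frac{\kappa|f(p)|}{p^\s}\Big),\\
m_j(\kappa)&=\sum_{\substack{p\le X\\ f(p)\ne0}}\frac{\Re(\ol{a_j(p)}f(p))}{|f(p)|p^\s}\,h'\Big(\frac{\kappa|f(p)|}{p^\s}\Big).
\end{aligned}
\end{equation}
The numbers $h'(v)$ and $h''(v)$ are the mean and variance of $\cos\tau$ under a density proportional to $e^{v\cos\tau}$. Thus $h(0)=h'(0)=0$, and $0\le h',h''\le1$ on $[0,\infty)$. Let $g(v)$ be either $h(v)$ or $vh'(v)$. In both cases $g$ is increasing and $0\le g(v)\le\min(v,v^2)$.

Let $(\ell,d)=1$ and $4\le\lambda\le X^{1/3}$. For $v>0$ put $y=(\lambda/v)^{1/\s}$. Then
\[
\pi(\min(X,y);d,\ell)=\frac{\s y}{\phi(d)\log\lambda}\Big(1+O\Big(\frac{1+\log^2v}{\log\lambda}\Big)\Big).
\]
Indeed, if $|\log v|\le\frac12\log\lambda$, then $2\le y\le X$ and this follows from \eqref{PNT}. Otherwise the error term allowed is $\gg y$, and the formula is trivial. Integrating against $dg(v)$ over $(0,\infty)$ gives
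\begin{equation}\label{primesum}
\sum_{\substack{p\le X\\ p\equiv\ell\ (\mathrm{mod}\ d)}}g\Big(\frac\lambda{p^\s}\Big)
=\frac{\lambda^{1/\s}}{\phi(d)\log\lambda}\Big(\s\int_0^\infty v^{-1/\s}dg(v)+O\Big(\frac1{\log\lambda}\Big)\Big).
\end{equation}
Here $\int_0^\infty v^{-1/\s}(1+\log^2v)\,dg(v)$ is finite by partial integration, as $1<1/\s<2$. Partial integration also shows that $\s\int_0^\infty v^{-1/\s}dg(v)$ equals $G(\s)$ for $g=h$, and $G(\s)/\s$ for $g=vh'$.

Now split the sums in \eqref{exact} into classes $\ell$ modulo $d$, and apply \eqref{primesum} with $\lambda=\kappa|f(\ell)|$ whenever $f(\ell)\ne0$. We have $\log\lambda=\log\kappa+O(1)$, and the primes dividing $d$ contribute $O(\kappa)$ and $O(1)$ to the two sums. The lemma follows.
\end{proof}

\section{\textbf{Joint tails of Dirichlet $L$-functions in the strip $\frac12<\s<1$}}\label{SecTail}

We pass to $L$-functions by a standard approximation (compare \cite{GS,La}), whose proof we include.

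\begin{lemma}\label{Short}
Let $\chi$ be a fixed Dirichlet character. There is a $\delta=\delta(\s)>0$ such that
\[
\log L(\s+it,\chi)=\sum_{p\le X}\frac{\chi(p)}{p^{\s+it}}+O(1)
\]
for all $t\in[T,2T]$ outside a set of measure $O(T^{1-\delta})$.
\end{lemma}

\begin{proof}
We may assume that $\chi$ is primitive, since this changes both sides by $O(1)$. For $\frac12\le\beta\le\frac45$, the number of zeros $\rho$ of $L(s,\chi)$ with $\Re\rho\ge\beta$ and $|\Im\rho|\le3T$ is $\ll T^{3(1-\beta)/(2-\beta)}(\log T)^9$ by \cite[Theorem 12.1]{M71}. Take $\beta=\frac12+\eta$, and discard every $t$ within $X+1$ of the ordinate of such a zero. This removes a set of measure $O(T^{1-\delta})$.

Let $t$ be one of the remaining points, and let $\s-\eta\le\Re s\le2$ and $|\Im s-t|\le X$. By \cite[Chapter 16]{Da},
\[
\frac{L'}L(s,\chi)=\sum_{|\Im(s-\rho)|<1}\frac1{s-\rho}+O(\log T),
\]
and the sum has $O(\log T)$ terms, each of modulus at most $1/\eta$. So $\log L(s,\chi)$ is holomorphic and $O(\log T)$ in this rectangle. The truncated Perron formula gives
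\[
\sum_{2\le n\le X}\frac{\Lambda(n)\chi(n)}{n^{\s+it}\log n}=\frac1{2\pi i}\int_{1/2-iX}^{1/2+iX}\log L(\s+it+z,\chi)\frac{X^z}z\,dz+O(1).
\]
Move the contour to $\Re z=-\eta$. The residue at $z=0$ is $\log L(\s+it,\chi)$, and the three new sides contribute $O(X^{-\eta}\log X\log T)=o(1)$. The higher prime powers contribute $O(1)$ to the left side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tail}]
Put $\e=\log\log V/\log V$ and $U=V^{\frac1{1-\s}}(\log V)^{\frac\s{1-\s}}$. For a constant $B$, and $V$ so large that $B\e\le\frac12$, let
\[
\kappa_\pm=\Big((1\pm B\e)\frac{\s^2V\log V}{(1-\s)G(\s)}\Big)^{\frac\s{1-\s}}.
\]
If $c_1\le1$, the range of $V$ gives $\kappa_\pm\ll(\log T)^\s$ and $U\le c_1\log T/\log\log T$. By Lemma \ref{Cumulant},
\[
m_j(\kappa_\pm)=\Xi_jV(1\pm B\e)(1+O(\e)),
\]
with an implied constant independent of $B$. We may therefore fix $B$ so that
\begin{equation}\label{bracket}
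m_j(\kappa_-)\le(1-\e)\Xi_jV,\qquad m_j(\kappa_+)\ge(1+\e)\Xi_jV\qquad(1\le j\le r).
\end{equation}
The same lemma and the identity $\xi=\sum_j\alpha_j\Xi_j$ give
\begin{equation}\label{rate}
J(\kappa_\pm)=(1-\s)\xi\kappa_\pm V(1+O(\e))=\xi A(\s)U(1+O(\e)).
\end{equation}
For large $V$ the lemma also gives $\log M(2\kappa_\pm)\ll_\s\xi U$, with a constant depending only on $\s$. Since $\xi\le(\sum_j\alpha_j)^{1/\s}$ and $K\sim\frac\eta8\log T/\log\log T$, we have $\log M(2\kappa_\pm)\le K/2$ if $c_1=c_1(\s,\bm\alpha)$ is small enough. So Proposition \ref{Poly} applies to $\kappa_\pm$.

By Lemma \ref{Short}, outside a set of measure $O(T^{1-\delta})$ we have
\[
\Re e^{-i\theta_j}\log L(\s+it,\chi_j)=Y_j(t)+O(1)\qquad(1\le j\le r).
\]
Now use \eqref{bracket}, noting that $\e V\to\infty$ and that the $\alpha_j$ and $\Xi_j$ are positive. Apart from the exceptional set, the set measured by $\Psi(T,\bm V)$ lies in the set in \eqref{upper} for $\kappa=\kappa_-$, and contains the set in \eqref{lower} for $\kappa=\kappa_+$. Therefore
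\[
e^{-J(\kappa_+)-O(\kappa_+)}-O(T^{-\delta})\le\Psi(T,\bm V)\le4e^{-J(\kappa_-)}+O(T^{-\delta}).
\]
Since $\kappa_+\ll U/V\ll\e U$ and $U=o(\log T)$, the theorem follows from \eqref{rate}.
\end{proof}

\end{document}
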